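# Church's Synthesis of ZF with NF

Claude

*Autonomous unpublished manuscript*

### How much of it can be had, with an application to wand/set theories

**Abstract.** Church hoped that his method for adding a universal set to a well-founded hierarchy would lead to a synthesis of ZF with Quine's NF. Button has asked whether NF might be an instance of his Wand/Set Template, which generalizes that method. This paper answers both questions.

A synthesis exists: every countable model of ZFC is the well-founded part of a model of NF, and the resulting theory is conservative over ZFC. No model of ZF can *define* such an extension of itself, and I determine exactly which $V_\lambda$ can. Finally, there is a wand/set theory whose objects obey NF; but in any such theory, every bland set is finite.

\* \* \*

Suppose that we want a universal set, but will not give up any of the sets we already have. We might try this.

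> **The Recipe.** Begin with a well-founded hierarchy. Add some new objects, and say what their members are. Leave the members of the old sets as they were. Arrange that the enlarged universe obeys NF.

There are three increasingly demanding ways to follow the Recipe. We might construct the new universe from outside the hierarchy. We might ask the hierarchy to define it. Or we might ask that the new objects be found stage by stage, along with all the ordinary sets of them. The Main Theorem (§3) has one part for each.

## 1. Motivations

### 1.1 Church's hope

Church [3] obtained a universal set by coding complements and cardinals into a well-founded universe. In his models, the old sets keep their members, and every old-style set of objects is the extension of some object. He suggested that this might lead to a "synthesis or partial synthesis" of ZF with NF. As far as I know, his method has so far reached only weak fragments of NF. For example, Forster [6] extends models of Zermelo set theory to models of the fragment NFO.

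### 1.2 Button's question

Button [1] turned Church's idea into a general Template. At each stage we find all "bland" sets of earlier objects, and also the results of tapping earlier objects with "wands". He proves that every loosely constructive instance of the Template is synonymous with a ZF-like theory.

He also raises the possibility that NF is such an instance. He is pessimistic, because of Kaye's conjecture that no extension of NF is synonymous with a theory of well-founded sets (see Forster and Holmes [7]). I will answer his question without appeal to that conjecture.

### 1.3 Earlier work

Holmes and Wilshaw [12] proved that NF is consistent, and my positive results rest on their theorem. Adapting Jensen's [13] use of the Erdős–Rado Theorem, they also obtain models of NF in which any given ordinal is standard. Section 7 develops that argument, in the style of Keisler and Morley [15], so as to control the whole well-founded part.

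The closest results concern NFU, which allows urelements. Enayat, Kaufmann and McKenzie [5] show that every countable model of ZFC is the strongly Cantorian part of a model of NFU. They also show that $\Delta_0^{\mathcal P}$-Collection holds in the corresponding initial segments; Lemma 4.3 is a version of this. Lemma 4.5 uses ideas from Kirby and Paris's [16] strong cuts, and from Enayat's [4] work on conservative end extensions of models of ZF.

## 2. Notation

TST is the simple theory of types. NF has Extensionality and stratified comprehension. NFU restricts Extensionality to objects with members; I do not build Infinity or Choice into it. I write $\iota x$ for $\{x\}$, and pairs are Kuratowski pairs. In NF, a set is *well-founded* iff it belongs to every set which contains all of its own subsets.

A *hierarchy* is a model of Button's Level Theory [2] with no last level. So it obeys Extensionality and full Separation, and its sets are arranged into well-ordered levels $V_\alpha$. It has induction for all formulas, but it need not obey Replacement. It is *infinite* if it contains $\omega$, and *finite* otherwise. Finite hierarchies are, up to synonymy, the models of PA [2, 14]. "Definable" allows parameters.

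A formula is $\Delta_0^{\mathcal P}$ if all its quantifiers are bounded by $\in$ or $\subseteq$. Such formulas are absolute for every level. An infinite hierarchy is *power-admissible* if it obeys Collection for $\Delta_0^{\mathcal P}$ formulas. It then has $\Sigma_1^{\mathcal P}$-Collection and $\Sigma_1^{\mathcal P}$-recursion (see [17]). So $\alpha+\omega$ always exists; and, given Choice, so do the cardinals needed for the Erdős–Rado Theorem.

A *wand/set universe* is a model of a wand/set theory, in the sense of [1]. Its *pure part* consists of its hereditarily bland sets, and is a hierarchy. I need two consequences of Button's synonymy theorem and its proof.

* **(B1)** Each wand/set universe is isomorphic to a structure definable in its pure part. The restriction of the isomorphism to the pure sets is definable there too.
* **(B2)** If a hierarchy, with a designated set of wands, obeys a wand/set theory's axioms about pure sets and about height, then it is the pure part of a model of that theory.

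Numbered results list their standing assumptions in brackets. The metatheory is ZFC.

## 3. The Main Theorem

**Definition 3.1.** An *end extension* of a hierarchy $M$ is a structure $(N,\varepsilon)$, with an injection $e:M\to N$, such that the $\varepsilon$-members of $e(a)$ are exactly the $e(b)$ with $b\in a$. It is *definable* if $N$, $\varepsilon$ and $e$ are definable in $M$. A definable end extension is a *Church model* if every set in $M$ of elements of $N$ is the $\varepsilon$-extension of some element of $N$.

**Definition 3.2.** A wand/set universe *realizes* a set theory if some definable relation $\varepsilon$ on the whole universe obeys that theory, and $x\mathrel\varepsilon b\leftrightarrow x\in b$ for every bland $b$.

**Definition 3.3.** Syn is the theory in the signature $\{\in\}$ with these axioms:

* the axioms of NF;
* the axioms of ZFC, relativized to the well-founded sets;
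* for every formula $\phi$, stratified or not: if $a$ is well-founded, then $\{x\in a:\phi\}$ exists.

**Main Theorem.**

1. *Every model of ZFC whose ordinals have a countable cofinal subset is isomorphic to the well-founded part of a model of NF. Moreover, what Syn proves about the well-founded sets is exactly what ZFC proves.*

2. *No model of ZF has a definable end extension obeying NFU. For a limit ordinal $\lambda>\omega$, these are equivalent:*

   *(a) $V_\lambda$ has a definable end extension obeying NFU;*

   *(b) $V_\lambda$ has a Church model which obeys NF and whose well-founded sets are exactly the old sets;*

   *(c) $V_\lambda$ is power-admissible, defines a well-ordering of itself, and defines an unbounded map $\omega\to\lambda$.*

3. *A hierarchy is the pure part of a wand/set universe which realizes NF iff it is finite and satisfies* Con(NF). *No wand/set universe with an infinite pure part realizes even NFU.*

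Condition (c) is compatible with any finite amount of ZFC. Work in $L$, fix a large $n$, and let $\lambda$ be the supremum of the first $\omega$ ordinals $\theta$ with $V_\theta\prec_{\Sigma_n}V$. Then $V_\lambda\prec_{\Sigma_n}V$, and $V_\lambda$ obeys $\Sigma_n$-Collection and (c). So Church's method reaches NF over every finite fragment of ZFC, but not over ZF.

The negative results come first. In §4, I extract (c) from (a). In §5, I show that iterating the singleton operation leads to paradox, which excludes infinite wand/set universes. In §6, I describe a general term-model construction. I apply it to infinite hierarchies in §7, and to finite ones in §8.

## 4. What a definable extension demands

In this section, $M$ is an infinite hierarchy, and $N$ is a definable end extension of $M$ which obeys NFU. Since $N$ is definable, $M$'s Separation and induction apply to everything we say about $N$.

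Call a relation on $N$ *internal* if its tuples are exactly the members of some object of $N$. (Pad tuples with singletons, so that all coordinates have the same type.) Stratified comprehension gives:

**(Comp)** Any relation defined from internal relations and parameters, by quantifying over objects and over internal relations, is internal.

### 4.1 A second copy of the hierarchy

Work in $N$ for a moment. A *picture* is a well-founded extensional relation with a top point, from which every point can be reached by descending. Let $Z$ be the set of isomorphism types of pictures. Say that $x\mathrel R y$ iff $x$ is the type of the sub-picture at some immediate predecessor of the top of a picture of type $y$. It is standard that $R$ is internal and extensional, and that every non-empty internal subset of $Z$ has an $R$-minimal element [10, 11].

For $a\in M$, apply $e$ to the membership relation on the transitive closure of $\{a\}$. By Separation, every internal subset of its field comes from a set of $M$. So the result is a picture in $N$; let $z(a)$ be its type. The $R$-predecessors of $z(a)$ are exactly the $z(b)$ with $b\in a$, and so $z$ is injective, by induction.

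For the rest of this section I identify $a$ with $z(a)$, and call such elements of $Z$ *standard*. By (Comp), comparison of $R$-ranks is an internal pre-well-ordering of $Z$. Write $x\prec y$ for "$x$ has lower rank than $y$", and put $Z_y=\{x:x\prec y\}$.

**Lemma 4.1.** *Any relation on $M$ which is a set of $M$ is internal. If $a$ is standard, then $Z_a=V_{\operatorname{rank}(a)}$. So the standard elements form a $\prec$-initial segment of $Z$.*

*Proof.* A set of tuples in $M$ is first-order definable from $R$, with that set as a parameter. So it is internal.

For the second claim, use induction on rank. We have $x\prec a$ iff, for some $b\in a$, all $R$-predecessors of $x$ lie in $Z_b=V_{\operatorname{rank}(b)}$. By Separation and the extensionality of $R$, this holds iff $x\in V_{\operatorname{rank}(b)+1}$ for some $b\in a$. ∎

The *trace* of an internal relation on $Z$ is its restriction to $M$.

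**Lemma 4.2.** *Some definable class of $M$ is not a trace. Hence $M$ is not internal, and every internal subset of $M$ is bounded in rank.*

*Proof.* Recall that $N$ is a class of $M$. Let $D=\{a\in N:\neg\, z(a)\mathrel\varepsilon a\}$. If $D$ were the trace of $c\in N$, then $z(c)\mathrel\varepsilon c$ iff $c\in D$ iff $\neg\,z(c)\mathrel\varepsilon c$.

If $M$ were internal, every definable class of $M$ would be internal, by (Comp); so it is not. If an internal $X\subseteq M$ were unbounded, then $M=\bigcup_{y\in X}Z_y$ would be internal. ∎

### 4.2 The three conditions

**Lemma 4.3.** *$M$ is power-admissible.*

*Proof.* Suppose $M\models(\forall x\in a)\exists y\,\phi(x,y,p)$, where $\phi$ is $\Delta_0^{\mathcal P}$. Let $X$ consist of each $\gamma$ which, for some $x\in a$, is $\prec$-minimal such that $x,p\in Z_\gamma$ and $(Z_\gamma,R)\models\exists y\,\phi(x,y,p)$.

$X$ is internal, by (Comp). For each $x\in a$, some standard $\gamma$ has this property; so $X\subseteq M$ by Lemma 4.1. So $X$ is bounded, by Lemma 4.2. By absoluteness, any level bounding $X$ contains a witness for each $x\in a$. ∎

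**Lemma 4.4** (Choice in $M$). *$M$ defines a well-ordering of itself.*

*Proof.* The collection of $\gamma$ such that some internal relation well-orders $Z_\gamma$ is internal. It includes $M$, by Choice and Lemma 4.1. So it contains a nonstandard $\gamma$, by Lemma 4.2, and $M\subseteq Z_\gamma$.

Restricting an internal well-ordering of $Z_\gamma$ gives a definable linear ordering of $M$. Every non-empty set of $M$, being internal, has a least element in it. Now order $M$ first by rank and then by this ordering. ∎

**Lemma 4.5.** *$M$ defines an unbounded map from $\omega$ to its ordinals.*

*Proof.* Suppose not. I will show that the traces are closed under $M$'s existential quantifier. They include $\in$ and $=$, and are closed under Boolean operations. So every definable class will be a trace, contradicting Lemma 4.2.

Let $P(\vec x,y)$ be internal, and fix a nonstandard $\gamma_0$. For each ordinal $\alpha$ of $M$, put
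$$S_\alpha=\{\vec x\in V_\alpha:\text{no standard }y\text{ has }P(\vec x,y)\},$$
$$Y_\alpha=\{\gamma_0\}\cup\{y:(\exists\vec x\in S_\alpha)P(\vec x,y)\}.$$
$S_\alpha$ is a set of $M$, by Separation, and so it is internal. Hence $Y_\alpha$ is an internal set of nonstandard elements. Let $g(\alpha)$ be the least rank of its elements. Then $g$ is non-increasing.

Suppose $g$ is not eventually constant. Put $\alpha_0=0$, and let $\alpha_{n+1}$ be least such that $g(\alpha_{n+1})$ is below $g(\alpha_n)$. This defines a map on $\omega$, which by assumption is bounded. So $\bigcup_nS_{\alpha_n}$ is a set of $M$, and therefore $\bigcup_nY_{\alpha_n}$ is internal. But it has no element of least rank, a contradiction.

So $g$ is eventually constant. Let $\gamma$ have the eventual rank; $\gamma$ is nonstandard. For standard $\vec x$, I claim that
$$(\exists y\in M)P(\vec x,y)\quad\text{iff}\quad(\exists y\prec\gamma)P(\vec x,y).$$
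Left to right holds as $M\subseteq Z_\gamma$. If the left side fails, then $\vec x\in S_\alpha$ for all large $\alpha$, so no witness has rank below $\gamma$'s. The right side is internal, as required. ∎

Lemmas 4.3–4.5 show that (a) implies (c). Lemma 4.5 does not use Choice, and its conclusion contradicts Replacement. So no model of ZF has a definable end extension obeying NFU.

## 5. The paradox of iterated singletons

Keep $M$ and $N$ as in §4. For $k\in\omega$, I now write $k$ for $e(k)$; the order on these numbers is internal. In $N$, stratified comprehension gives the set
$$Q=\{\langle\iota x,y\rangle:x\mathrel\varepsilon y\}.$$

**Theorem 5.1.** *The function $k\mapsto\iota^kQ$, for $k\in\omega$, is not internal.*

The idea is that this one sequence encodes every downward shift of the membership relation. Having all those shifts together, we can run Mirimanoff's paradox.

*Proof.* Suppose the function is internal. Put
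$$Q_k=\{(\iota^{k+1}x,\iota^ky):x\mathrel\varepsilon y\}.$$
So $Q_k(a,\iota^ky)$ holds iff $a=\iota^{k+1}x$ for some $x\mathrel\varepsilon y$. The relations $Q_0,Q_1,Q_2$ are internal, by stratified comprehension.

*First: the ternary relation $Q_k(a,b)$ is internal.* Observe that $Q_{k+3}(a,b)$ holds iff there are $p,u,v$ such that:

* $Q_k(p,\iota^kQ)$;
* the $Q_{k+1}$-predecessors of $p$ are exactly $u$ and $v$;
* the only $Q_{k+2}$-predecessor of $u$ is $a$;
* the $Q_{k+2}$-predecessors of $v$ are exactly $a$ and $b$.

Indeed, the first clause says that $p=\iota^{k+1}\langle\iota x,y\rangle$ for some $x\mathrel\varepsilon y$. The other clauses then unpack this pair, giving $a=\iota^{k+4}x$ and $b=\iota^{k+3}y$.

This is a first-order recurrence, whose data are internal. Call an internal ternary relation a *$k$-approximation* if its first three slices are $Q_0,Q_1,Q_2$, and it obeys the recurrence up to slice $k$. By induction in $M$, there is a $k$-approximation, and the $k$th slice of any $k$-approximation is $Q_k$. Now apply (Comp).

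*Second: the paradox.* Call a binary relation $X$ *closed* if $(k,b)\in X$ whenever $(k+1,a)\in X$ for every $a$ with $Q_k(a,b)$. Let $G$ be the intersection of all closed internal relations. It is internal and closed.

Let $D_k$ be the class of $k$-fold singletons. As $D_{k+1}$ is the domain of $Q_k$, the relation $b\in D_k$ is internal. Let $C$ be the internal relation which holds of $(k,b)$ iff $b\in D_k$ and the $Q_k$-predecessors of $b$ are exactly the members of
$$X_k=\{a\in D_{k+1}:(k+1,a)\in G\}.$$
Since $G$ is closed, $C\subseteq G$.

For each $k$, there is some $(k,b)\in C$. To see this, note that $X_k$ is an internal set of $(k+1)$-fold singletons. Taking unions $k+1$ times (by induction in $M$) gives $y$ with $X_k=\{\iota^{k+1}x:x\mathrel\varepsilon y\}$. Let $b=\iota^ky$.

Now suppose $(k,b)\in C$, and choose $(k+1,a)\in C$. Then $a\in X_k$, so $Q_k(a,b)$. So every element of $C$ has a predecessor in $C$. It follows that $G\setminus C$ is closed. Hence $G\subseteq G\setminus C$, although $C$ is a non-empty subset of $G$. ∎

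**Corollary 5.2.** *No wand/set universe with an infinite pure part realizes NFU.*

*Proof.* Suppose $W$ does so, via $\varepsilon$, and let $M$ be its pure part. By (B1), we may regard $(W,\varepsilon)$ as a definable end extension of $M$. So $M$ is power-admissible, by Lemma 4.3.

Let $Q$ be found at stage $\alpha$. Then $\alpha+\omega$ exists. Bland singletons and pairs are also $\varepsilon$-singletons and $\varepsilon$-pairs, so every $\langle k,\iota^kQ\rangle$ is found before stage $\alpha+\omega$. So there is a bland set of exactly these pairs. Its $\varepsilon$-members are its members, contradicting Theorem 5.1. ∎

## 6. Term models

I now turn to the constructions. Both use Holmes's tangled types, together with a term model of the kind used in [12].

**Definition 6.1.** A *frame* consists of a domain $U$, a linearly ordered set $I$ of *indices*, and a relation $E_{ij}$ on $U$ for all $i<j$ in $I$, subject to this condition. Given $i_0<\dots<i_n$, interpret each of the types $0,\dots,n$ as $U$, and membership between types $k$ and $k+1$ as $E_{i_ki_{k+1}}$. Then all axioms of TST which mention only these types must hold.

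We can adjust frames using the familiar Rieger–Bernays method.

**Lemma 6.2.** *Take a model of TST. For each $k>0$, let $\pi_k$ be a permutation of type $k$ such that $\{\langle y,\pi_ky\rangle:\pi_ky\neq y\}$ is a set of the model. Redefine membership in a type-$k$ object $y$ as membership in $\pi_ky$. The result is a model of TST.*

*Proof.* Extensionality is clear. Each new membership relation is definable in the old model, with a parameter. So any instance of comprehension has an old witness $y$, and $\pi_k^{-1}y$ is a new witness. ∎

A *typed formula* is a formula of TST, except that types may be any integers; $\phi^+$ raises each type in $\phi$ by one. Fix finite sets $\Phi_0\subseteq\Phi_1\subseteq\cdots$ which exhaust the typed formulas, where $\Phi_0$ consists of
$$x^0=y^0,\qquad x^0\in y^1,\qquad\forall z^1(z^1\subseteq x^1\to z^1\in y^2).$$

We will have sets of *terms* $\emptyset=A_0\subseteq A_1\subseteq\cdots$. Terms have no types. Whenever $\phi(y^0,\vec x)\in\Phi_n$ and $\vec t\in A_n$, the set $A_{n+1}$ contains a *witness term* $w_\phi(\vec t)$. A *statement* is a typed formula with a term assigned to each free variable. Let $B_n$ be the set of statements formed from $\Phi_n$ and $A_n$. So $B_0=\emptyset$.

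In a frame, a *path of radius $r$* is an increasing map $s$ from the integers in $[-r,r]$ to $I$. Write $s+d$ for the shift $k\mapsto s(k+d)$. Each term has a radius, and the radii in each $A_n$ are bounded.

A *valuation* of $A_n$ gives each $t\in A_n$ a value $t[s]\in U$ at each path $s$ of its radius; by restriction, it gives values at longer paths too. Suppose the free variables of $\phi$ have types $d_1,\dots,d_k$. Then $\phi(t_1,\dots,t_k)$ *holds at $s$* iff $\phi$ is true of $t_1[s+d_1],\dots,t_k[s+d_k]$, when membership between types $d$ and $d+1$ is read as $E_{s(d)s(d+1)}$. Valuations must obey:

**(W)** If $\exists y\,\phi(y,\vec t)$ holds at $s$, then so does $\phi(w_\phi(\vec t),\vec t)$.

The radius of $w_\phi(\vec t)$ is taken large enough for this to make sense. Let $\rho_0\le\rho_1\le\cdots$ be radii such that $\rho_n$ suffices to evaluate everything in $A_n$ and $B_n$.

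**Definition 6.3.** A *realization* of $q\subseteq B_n$ is a frame with a valuation of $A_n$ such that, at every path of radius $\rho_n$, the members of $B_n$ which hold are exactly those in $q$.

**Lemma 6.4.** *Suppose that, for each $n$, $p_n=p_{n+1}\cap B_n$ and $p_n$ has a realization with at least $2\rho_n+2$ indices. Let $p=\bigcup_np_n$. Identify terms $t,t'$ when "$t=t'$" is in $p$, and say that $t\mathrel\varepsilon t'$ when "$t\in t'$" is in $p$. In the resulting structure $N$, a statement is true (ignoring types) iff it is in $p$. Hence $N\models\mathrm{NF}$.*

*Proof.* Any finitely many statements lie in one $B_n$, so $p$ agrees on them with some genuine typed structure. Hence $p$ respects the connectives, the laws of identity and existential generalization, and it contains the axioms of TST.

Next, $\phi^+(\vec t)$ holds at $s$ iff $\phi(\vec t)$ holds at $s+1$. With $2\rho_n+2$ indices, both can be evaluated in one realization. So $\phi(\vec t)\in p$ iff $\phi^+(\vec t)\in p$. In particular, the types in atomic statements do not matter, and $N$ is well-defined.

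Finally, suppose $\exists y\,\phi(y,\vec t)\in p$. By shifting, assume $y$ has type $0$. Then $\phi(w_\phi(\vec t),\vec t)\in p$, by (W).

So $p$ obeys Tarski's clauses for $N$. Each axiom of NF is an axiom of TST with its types erased. ∎

If a hierarchy defines the sequence of $A_n$ and $p_n$, with $n$ ranging over its own natural numbers, then this proof can be run inside the hierarchy.

## 7. Extending an infinite hierarchy

### 7.1 Frames which contain a level

Here is the result that I need from Holmes and Wilshaw [12]. It describes their model of tangled type theory, with its equinumerous types identified. The last clause is the $\kappa$-completeness of that model.

**Theorem 7.1** (ZFC; Holmes–Wilshaw). *Let $\eta$ be a limit ordinal, let $\kappa>\eta$ be regular, and let $\mu>\kappa$ be a strong limit cardinal of cofinality at least $\kappa$. There is a frame with $I=\eta$ and $|U|=\mu$ such that, for all $i<j$, every subset of $U$ of size less than $\kappa$ is the $E_{ij}$-extension of some element.*

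**Definition 7.2.** For an infinite cardinal $\theta$, a *$\theta$-frame* is a frame whose domain is a set $U\supseteq V_\theta$, whose indices are well-ordered and at least $\theta$ in number, and in which, for all $i<j$:

* the $E_{ij}$-extension of each $a\in V_\theta$ is $a$ itself;
* every subset of $U$ of size at most $|V_\theta|$ is an $E_{ij}$-extension.

Let **(H)** say that there is a $\theta$-frame for every $\theta$.

**Lemma 7.3.** *ZFC proves* (H). *Also,* (H) *holds in every power-admissible $V_\lambda$.*

*Proof.* Apply Theorem 7.1 with $\eta=\theta$, $\kappa=|V_\theta|^+$ and $\mu=\beth_\kappa$. We may take $U=V_\kappa$.

Fix $i<j$. Send each $a\in V_\theta$ to the element whose $E_{ij}$-extension is $a$. This injection extends to a permutation $\pi_{ij}$ of $U$ which moves at most $|V_\theta|$ points. Replace $x\mathrel{E_{ij}}y$ with $x\mathrel{E_{ij}}\pi_{ij}y$.

Any finite increasing sequence of indices extends to an infinite one. Along it, the non-trivial part of each permutation's graph is a set, by $\kappa$-completeness. So Lemma 6.2 shows that we have a $\theta$-frame.

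If $V_\lambda$ is power-admissible and $\theta<\lambda$, then $\kappa<\lambda$. So this frame belongs to $V_\lambda$. ∎

### 7.2 Choosing the statements

In this subsection, work in a power-admissible hierarchy $M$ which obeys Choice and (H). At step $n$ we choose an ordinal $\beta_n$. Then $A_{n+1}$ consists of $A_n$, the witness terms, and:

* a *constant* $\dot a$ for each $a\in V_{\beta_n}$;
* a *set term* $[X]$ for each $X\subseteq A_n$;
* one *fence term* $f_n$.

Constants and fence terms have radius $0$. The radius of $[X]$ exceeds the radii of $X$'s members. As well as (W), valuations must now obey:

**(C)** $\dot a[s]=a$.

**(S)** The $E_{s(-1)s(0)}$-extension of $[X][s]$ is $\{t[s-1]:t\in X\}$.

The fence terms will be used to keep new objects from being well-founded.

A *$\theta$-realization* is a realization on a $\theta$-frame. When discussing $B_n$, I consider only cardinals $\theta$ with $A_n,B_n\in V_\theta$. Say that $q\subseteq B_n$ is *robust* if it has a $\theta$-realization for every such $\theta$. By (H), $p_0=\emptyset$ is robust.

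A $\theta$-realization has *a gap at* $\beta<\theta$ if no value $t[s]$, with $t\in A_n$ and $s$ of radius $\rho_n$, lies in $V_\theta\setminus V_\beta$. Note that a $\theta'$-realization is a $\theta$-realization whenever $\theta\le\theta'$, and that it keeps any gap at $\beta<\theta$. We may also discard indices, provided that $\theta$ of them remain.

**Lemma 7.4.** *If $q$ has a $\theta$-realization (with a gap at $\beta$), then it has one with $I=\theta$ and $U\subseteq V_{\theta+1}$. So the existence of such a realization is a $\Delta_1^{\mathcal P}$ condition.*

*Proof.* Keep only the first $\theta$ indices, and let $\nu=|V_\theta|$. By a closure argument of length $\nu^+$, find $U'\subseteq U$ of size at most $2^\nu$ such that:

* $U'$ includes $V_\theta$ and all values of terms;
* $U'$ is elementary in $(U,(E_{ij})_{i<j})$;
* for all $i<j$, each subset of $U'$ of size at most $\nu$ is the $E_{ij}$-extension of an element of $U'$.

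Restricting to $U'$ gives a $\theta$-realization with the same values. Now rename the points outside $V_\theta$. The condition can then be checked inside $V_{\theta+\omega}$. ∎

**Lemma 7.5.** *If $q\subseteq B_n$ is robust, then there is $\beta$ such that $q$ has a $\theta$-realization with a gap at $\beta$ for every $\theta>\beta$.*

*Proof.* Suppose not. Let $h(\beta)$ be the least $\theta>\beta$ for which there is no such realization. By Lemma 7.4, $h$ is $\Sigma_1^{\mathcal P}$. Iterate $h$ along an infinite regular cardinal greater than $|A_n|$. This yields a cardinal $\theta$ which is closed under $h$ and has cofinality greater than $|A_n|$.

Take a $\theta'$-realization of $q$, for a much larger $\theta'$. Colour each path $s$ of radius $\rho_n$ with
$$\{\langle t,t[s]\rangle:t\in A_n\text{ and }t[s]\in V_\theta\}.$$
There are at most $2^{|V_\theta|}$ colours. If $\theta'$ is large enough, the Erdős–Rado Theorem gives $\theta$ homogeneous indices. Discard the rest.

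At paths of radius $\rho_n$, at most $|A_n|$ values now lie in $V_\theta$. So they all lie in some $V_\beta$, with $\beta<\theta$. We therefore have an $h(\beta)$-realization with a gap at $\beta$, a contradiction. ∎

**Lemma 7.6.** *Let $p_n$ be robust, and let $\beta_n$ be at least as large as the ordinal given by Lemma 7.5. Then there is a robust $p_{n+1}\subseteq B_{n+1}$ such that:*

*(i) $p_{n+1}\cap B_n=p_n$;*

*(ii) "$\forall z(z\subseteq f_n\to z\in f_n)$" is in $p_{n+1}$;*

*(iii) if $t\in A_n$ and "$t\in f_n$" is in $p_{n+1}$, then so is "$t=\dot a$" for some $a\in V_{\beta_n}$.*

*Proof.* I first show that, for each $\theta$, some $q\subseteq B_{n+1}$ obeying (i)–(iii) has a $\theta$-realization.

For a much larger $\theta'$, take a $\theta'$-realization of $p_n$, with $I=\theta'$ and a gap at $\beta_n$. Extend its valuation to $A_{n+1}$. Use Choice to meet (W), and the definition of a $\theta'$-frame to meet (C) and (S). Put
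$$f_n[s]=V_{s(0)}.$$

The statement in (ii) holds at every path. For suppose the $E_{s(0)s(1)}$-extension of $z$ is a set $b\subseteq V_{s(1)}$. Then $z=b$, by Extensionality, and so $z\in V_{s(2)}$.

Next, suppose $t\in A_n$ and "$t\in f_n$" holds at $s$. Then $t[s]\in V_{s(1)}\subseteq V_{\theta'}$. By the gap, $t[s]$ is some $a\in V_{\beta_n}$. So "$t=\dot a$" holds at $s$.

Now colour each path of radius $\rho_{n+1}$ with the set of members of $B_{n+1}$ which hold at it. The Erdős–Rado Theorem gives $\theta$ homogeneous indices. Their colour is the required $q$.

The candidates obeying (i)–(iii) form a set. Suppose none is robust. Then each fails to have a $\theta$-realization for some $\theta$. By Lemma 7.4 and $\Sigma_1^{\mathcal P}$-Collection, a single $\theta$ works for all of them. This contradicts what we have just shown. ∎

### 7.3 The model

**Theorem 7.7** ($M$ power-admissible, with Choice and (H)). *If $M$'s ordinals have a countable cofinal subset, then $M$ is isomorphic to the well-founded part of a model of NF. If instead $M$ defines both a well-ordering of itself and an unbounded map on its $\omega$, then the same conclusion holds, and the model can be taken to be a Church model.*

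*Proof.* Apply Lemma 7.6 repeatedly, making the $\beta_n$ increasing and unbounded. In the first case, $n$ ranges over the standard natural numbers.

In the second case, $n$ ranges over $M$'s natural numbers. We use the given map to make the $\beta_n$ unbounded, and we always make the least choice in the given well-ordering. By induction in $M$, each finite initial part of the construction is a set. So the whole sequence is definable.

Lemma 6.4 yields $N\models\mathrm{NF}$. Let $e(a)$ be the element named by $\dot a$.

*$N$ is an end extension.* By (C), $e$ is injective and preserves membership. Suppose $t\mathrel\varepsilon\dot a$. Take $n$ with $t,\dot a\in A_n$, and a path $s$ in a realization of $p_n$. Then $t[s]$ is some $b\in a$. So "$t=\dot b$" holds at $s$, and hence is in $p_n$.

*The members of $[X]$ are exactly the elements named in $X$.* This follows in the same way from (S).

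*Every well-founded element is old.* Let $t\in A_n$ name a well-founded element. By (ii), $f_n$ contains all its own subsets, so $t\mathrel\varepsilon f_n$. By (iii), $t$ names some $e(a)$.

*Every old element is well-founded.* Suppose $t$ contains all its own subsets but omits $e(a)$. Take $n$ with $t,\dot a\in A_n$. Consider those $b$ in the transitive closure of $\{a\}$ for which "$\dot b\in t$" is not in $p_n$. Since $p_n\in M$, they form a non-empty set of $M$. Choose an $\in$-minimal such $b$. Then $e(b)\subseteq t$, so $e(b)\mathrel\varepsilon t$, a contradiction.

*In the second case, $N$ is a Church model.* Represent each element by $\langle\beta_n,t\rangle$, where $n$ is least such that the element has a name in $A_{n+1}$, and $t$ is its least name there. Any set of such pairs has bounded rank, so it involves only boundedly many $n$. So its terms form a subset $X$ of some $A_m$, and $[X]$ has the required members. ∎

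**Proof of parts 1 and 2 of the Main Theorem.** By Lemma 7.3, Theorem 7.7 applies to models of ZFC and to every power-admissible $V_\lambda$. This gives the first claim of part 1, and shows that (c) implies (b). Trivially (b) implies (a), and §4 supplies the rest of part 2.

It remains to prove conservativity. Syn proves the relativization of every theorem of ZFC. Conversely, suppose ZFC${}+\neg\sigma$ is consistent, and let $T$ be a finite part of Syn.

Reason in ZFC${}+\neg\sigma$. By Reflection, there is $\lambda$ of cofinality $\omega$ such that $V_\lambda$ is power-admissible, satisfies $\neg\sigma$, and satisfies the axioms of ZFC whose relativizations occur in $T$. Theorem 7.7 gives a model of NF with well-founded part $V_\lambda$. Every subset of a member of $V_\lambda$ is in $V_\lambda$, so all of Syn's Separation axioms hold there.

Thus ZFC${}+\neg\sigma$ proves that $T$ is consistent with the relativization of $\neg\sigma$. Since ZFC${}+\neg\sigma$ is consistent, that consistency statement is true. So Syn does not prove the relativization of $\sigma$. ∎

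## 8. NF as a wand/set theory

Corollary 5.2 leaves only the finite hierarchies. I will show that they suffice.

There is one obstacle. Every finite set of objects must be bland, so a Quine atom, or any infinite descending chain of finite sets, would be fatal. The work lies in removing such chains.

### 8.1 A model without long chains

Work in a finite hierarchy $M$ which satisfies Con(NF); "finite" now means finite in the sense of $M$. Call an element of a model *low* if its extension is finite.

**Lemma 8.1.** *$M$ defines, without parameters, a model $N$ of NF such that:*

*(i) every finite subset of $N$ is an extension;*

*(ii) for each $t\in N$, there is a bound on the lengths of chains $t=t_0\ni t_1\ni\dots\ni t_k$ of low elements.*

*Proof.* By the arithmetized completeness theorem [9], $M$ defines a model $(U,\in_0)$ of NF, whose domain consists of numbers, along with its satisfaction relation. By induction, every finite subset of $U$ is an extension. So $U$ is infinite, and it has infinitely many elements which are not low (e.g. the complements of singletons).

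*The frames.* We will define a permutation $\pi_j$ of $U$, moving finitely many points, for each number $j$. Our index sets will be finite sets of numbers, taken in *reverse* order. So a path has $s(-r)>\dots>s(r)$ numerically. Put
$$x\mathrel{E_{ij}}y\quad\text{iff}\quad x\in_0\pi_jy.$$
These are frames, by Lemma 6.2.

We use only witness terms, so each $A_n$ is finite. Let $w_\phi(\vec t)[s]$ be the least witness, or the least element of $U$ if there is none. Note that $t[s]$ depends only on those $\pi_j$ with $j$ in the range of $s$.

Define $\pi_i$ by recursion. Start with all values $t[s]$, where $t\in A_i$ and every entry of $s$ is less than $i$. Let $P_i$ consist of these values, together with everything reachable from them by at most $i$ steps of this kind:

> pass from $y$ to an $\in_0$-member of $\pi_jy$, where $j<i$ and $\pi_jy$ is low.

$P_i$ is finite. Let $\pi_i$ swap its elements with the least available distinct elements of $U\setminus P_i$ which are not low.

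*The statements.* Call $q\subseteq B_n$ *robust* if, for every $k$, it is realized by one of our frames with $k$ indices, all greater than $k$. Trivially $p_0=\emptyset$ is robust.

Suppose $p_n$ is robust. Colour paths with subsets of $B_{n+1}$, as in Lemma 7.6. By the finite Ramsey Theorem, for each $k$, some $q\subseteq B_{n+1}$ with $q\cap B_n=p_n$ is realized with $k$ indices, all greater than $k$. There are finitely many candidates, so one of them is robust. Let $p_{n+1}$ be the least.

Lemma 6.4, run inside $M$, now gives $N$. Represent each element by its least name.

*Proof of (i).* The statement $\exists y\forall x(x\in y\leftrightarrow x=u_1\lor\dots\lor x=u_l)$ holds at every path, so it is true in $N$.

*Proof of (ii).* Let $t\in A_n$ have radius $m$. Suppose that $t=t_0\ni\dots\ni t_{m+1}$ is a chain of low elements. For each $k\le m+1$, some statement in $p$ lists the finitely many members of $t_k$, with $t_k$ in type $-k$. Choose a path $s$ at which all these statements, and all the membership statements in the chain, hold. By robustness, we may take every entry of $s$ to exceed $n+m+1$.

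Put $y_k=t_k[s-k]$ and $i=s(-m-1)$. Then $\pi_{s(-k)}y_k$ is low for each $k\le m+1$, and
$$y_{k+1}\in_0\pi_{s(-k)}y_k\qquad(k\le m).$$
The numbers $s(-m),\dots,s(m)$ are all less than $i$. So $y_0$ is one of the starting values for $P_i$, and $y_{m+1}$ is reached from it in $m+1\le i$ permitted steps. Hence $y_{m+1}\in P_i$, so $\pi_iy_{m+1}$ is not low. This is a contradiction. ∎

### 8.2 The theory

Let $\mathrm{WS}_{\mathrm{NF}}$ be the following wand/set theory.

* Its axioms about pure sets say that $\emptyset$ is the only wand, that there is no infinite set, and that NF is consistent.
* The wand acts on $a$ iff $a$ is a pure set which is an element of $N$ and is not low.
* Taps of distinct objects are distinct.

Here $N$ is the model from Lemma 8.1, as defined in the pure part. This specification is loosely constructive in Button's sense. It mentions no taps, and it quantifies only over pure sets, which his definition makes available at every stage.

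**Theorem 8.2.** *Every model $W$ of $\mathrm{WS}_{\mathrm{NF}}$ realizes NF, via a single formula.*

*Proof.* By induction on stages, only finitely many objects are found at each stage. So every bland set is finite. Define $F:W\to N$ by recursion on stages:

* if $c$ is the result of tapping $a$, then $F(c)=a$;
* if $b$ is bland, then $F(b)$ is the element of $N$ whose extension is $\{F(x):x\in b\}$.

The second clause is legitimate, by Lemma 8.1(i) and Extensionality in $N$.

$F$ maps the taps bijectively onto the elements which are not low. It maps bland sets to low elements, and is injective on them by induction on stages.

For surjectivity, let the *depth* of $y\in N$ be the greatest number of entries in a descending chain of low elements starting at $y$; it is $0$ if $y$ is not low. Depths exist, by Lemma 8.1(ii). The members of a low $y$ have smaller depth than $y$. By induction they have preimages, and $F$ sends the bland set of those preimages to $y$.

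Now define $x\mathrel\varepsilon y$ iff $N\models F(x)\in F(y)$. Then $(W,\varepsilon)$ is isomorphic to $N$, and so obeys NF. For bland $b$, we have $x\mathrel\varepsilon b$ iff $x\in b$. ∎

**Proof of part 3 of the Main Theorem.** By (B2), every finite hierarchy satisfying Con(NF) is the pure part of a model of $\mathrm{WS}_{\mathrm{NF}}$. That model realizes NF, by Theorem 8.2.

Conversely, suppose a wand/set universe realizes NF. Its pure part is finite, by Corollary 5.2, and defines a model of NF, by (B1). NF is finitely axiomatizable [8]. A model of PA which defines a model of a finite theory satisfies that theory's consistency statement, by cut-elimination and partial truth definitions [9]. So the pure part satisfies Con(NF).

The last claim of part 3 is Corollary 5.2. ∎

In particular, since NF is consistent, $\mathrm{WS}_{\mathrm{NF}}$ has a model whose pure part is $V_\omega$.

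## 9. Caveats

*Caveat 1: Syn has a limited form of Replacement.* Its Replacement axioms are those of ZFC, relativized to the well-founded sets. Church allowed the image of a well-founded set under any definable map to be a set. That cannot be added. It is folklore that it would make a set of NF's descending sequence of ordinals $\Omega>T\Omega>T^2\Omega>\cdots$.

*Caveat 2: the Church models of part 2 are not wand/set universes.* Every set of their objects is an extension, but the object with that extension may have much higher rank. In particular, the objects $\iota^kQ$ have unbounded ranks, as Theorem 5.1 requires. The Template permits no such delay. This is why parts 2 and 3 have such different answers.

*Caveat 3: this is not a new consistency proof for NF.* Section 7 uses the Holmes–Wilshaw construction, and §8 assumes Con(NF). Part 3 shows that the latter assumption cannot be weakened.

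*Caveat 4: part 1 assumes Choice in the well-founded sets.* I have not shown that every countable model of ZF is the well-founded part of a model of NF.
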